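\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{$\omega$-Powers, Wadge Degrees and Sharps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ana}{\mathbf{\Sigma}^1_1}
\newcommand{\Ana}{\mathit{\Sigma}^1_1}
\newcommand{\Ca}{\mathit{\Pi}^1_1}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\rs}{\!\upharpoonright\!}
\newcommand{\noi}{\noindent}
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\head}[1]{\bigskip\noindent\underline{\bf #1}\nopagebreak\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
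\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
\noi Finkel and Lecomte asked which Wadge classes have a complete $\omega$-power. We show that the answer depends on large cardinals: every analytic subset of the Cantor space is Wadge equivalent to an $\omega$-power if and only if every real has a sharp. The same hypothesis is equivalent to the statement that each $\omega$-power is either Borel or analytic complete. We also characterize, in ZFC, the degrees of the $\omega$-powers. They are the degrees of the sets $B$ having a Souslin representation whose residual sets are all reducible to $B$, and they include all the Borel degrees. Large cardinals are already needed for one-counter automata. There is a one-counter language whose $\omega$-power is not Borel, and is analytic complete exactly when $0^\sharp$ exists. There is also a one-counter $\omega$-language which is Wadge equivalent to an $\omega$-power exactly when $0^\sharp$ exists.
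\end{abstract}

\noi{\bf Keywords.} $\omega$-power, Wadge degree, analytic set, sharp, determinacy, one-counter automaton.

\medskip\noi{\bf 2020 Mathematics Subject Classification.} Primary: 03E15, 03E60. Secondary: 03E45, 03E55, 54H05, 68Q45.

\section{Introduction.}

Let $\Sigma$ be a finite alphabet with at least two letters. A \emph{dictionary} is a set of finite words over $\Sigma$.

\begin{defi}
The $\omega$-power of a dictionary $A$ is the set $A^\infty$ of all $y\in\Sigma^\omega$ which can be written $y=a_0a_1\ldots$ with each $a_i$ in $A$.
\end{defi}

This operation is the one that produces the regular and the context-free $\omega$-languages from their finitary counterparts (see \cite{Sta}). Its values are analytic sets, and Niwinski, Simonnet and Staiger asked how complicated they can be. The natural scale is Wadge reducibility. We write $P\leq_W Q$ if $P$ is the preimage of $Q$ under a continuous map, and $P\leq_B Q$ if it is the preimage of $Q$ under a Borel map. Two sets are \emph{Wadge equivalent} (resp., \emph{Borel equivalent}) if each is below the other for $\leq_W$ (resp., $\leq_B$).

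\bigskip

Finkel found $\omega$-powers which are $\bP^0_n$-complete, and one which is $\ana$-complete \cite{Fin01,Fin03}. Lecomte studied $\omega$-powers systematically in \cite{Lec05}. In \cite{FL09}, Finkel and Lecomte obtained complete $\omega$-powers for all the classes $\bS^0_\xi$ and $\bP^0_\xi$, and for further Wadge classes with suitable closure properties. They then raised the following question, and observed that they knew of no class for which the answer is negative.

\bigskip
\centerline{Which Wadge classes have a complete $\omega$-power?}
\bigskip

More classes have been reached since then. The finite differences of open sets are treated in \cite{FL24}, and the classes $D_{2n-1}(\bP^0_k)$ in \cite{DFL}, in both cases with dictionaries accepted by simple automata. Vishnikin \cite{Vis} gave a $\mathbf{\Delta}^0_2$ $\omega$-power of infinite difference rank. As far as we know, no Wadge degree of analytic subsets of $2^\omega$ has been shown to be missed, in any model of set theory. Our main result says exactly when such a degree exists.

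\begin{thm}\label{main}
The following are equivalent.

\smallskip\noi (a) Every real has a sharp.

\smallskip\noi (b) Every analytic subset of $2^\omega$ is Wadge equivalent to an $\omega$-power.

\smallskip\noi (c) Every analytic subset of $2^\omega$ is Borel equivalent to an $\omega$-power.

\smallskip\noi (d) Every $\omega$-power is Borel or $\ana$-complete.

\smallskip\noi (e) If $P,Q$ are $\omega$-powers, then $P\leq_W Q$ or $\neg Q\leq_W P$.
\end{thm}

By theorems of Martin and Harrington, (a) is equivalent to the determinacy of analytic games (see \cite{Har}). So the $\omega$-powers exhaust the analytic degrees if there is a measurable cardinal, and they fail to do so in the constructible universe and in all its set-generic extensions.

\bigskip

Which degrees are reached can nevertheless be said in ZFC.

\begin{defi}
A Souslin representation of $B\subseteq 2^\omega$ is a closed set $F\subseteq 2^\omega\times\omega^\omega$ whose projection is $B$. Its residual sets are the sets
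$$F_t:=\{x\in 2^\omega\mid\exists\beta\in\omega^\omega\ \ t\prec\beta\ \mbox{ and }\ (x,\beta)\in F\},\qquad t\in\omega^{<\omega}.$$
We say that $B$ is self-Souslin if it has a Souslin representation $F$ with $F_t\leq_W B$ for each $t$.
\end{defi}

\begin{thm}\label{char}
A subset of $2^\omega$ is Wadge equivalent to an $\omega$-power if and only if it is self-Souslin.
\end{thm}

No closure property of the class of $B$ is assumed, and $B$ may be self-dual or non-Borel. With a classical theorem of Kuratowski this gives the following.

\begin{cor}\label{borel}
Every Borel subset of $2^\omega$ is Wadge equivalent to an $\omega$-power.
\end{cor}

The substance of Theorem \ref{main} is that each of (b)--(e) produces sharps. We prove this one real at a time, with explicit test sets. Italic symbols such as $\Ana(a)$ denote effective classes.

\begin{thm}\label{local}
Let $a\in 2^\omega$. There are a $\Ana(a)$ set $B_a\subseteq 2^\omega$ and a dictionary $A_a$, recursive in $a$, such that $A_a^\infty$ is not Borel and the following are equivalent.

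\smallskip\noi (1) $a^\sharp$ exists.

\smallskip\noi (2) $B_a$ is Wadge equivalent to an $\omega$-power.

\smallskip\noi (3) $B_a$ is Borel equivalent to an $\omega$-power.

\smallskip\noi (4) $A_a^\infty$ is $\ana$-complete.
\end{thm}

When $a$ is recursive, both test sets can be given by automata.

\begin{thm}\label{counter}
(a) There is a language $A$, accepted by a one-counter automaton, such that $A^\infty$ is not Borel, and is $\ana$-complete if and only if $0^\sharp$ exists.

\smallskip\noi (b) There is an $\omega$-language, accepted by a one-counter B\"uchi automaton, which is Wadge equivalent to an $\omega$-power if and only if $0^\sharp$ exists.
\end{thm}

Finkel proved that one-counter B\"uchi automata have the topological power of Turing machines \cite{Fin06}, and that the complexity of one of their $\omega$-languages depends on the model of ZFC \cite{Fin09}. Part (a) is an independence result of this kind for an $\omega$-power. Part (b) shows that, unless $0^\sharp$ exists, the operations $U\cdot V^\infty$ and finite union, applied to one-counter languages, give a degree which no $\omega$-power has, however complicated its dictionary.

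\bigskip

Let us describe the method and its sources. Harrington \cite{Har} derived sharps from the assumption that all non-Borel analytic sets are complete, using Steel's forcing \cite{Ste}. Implication (4)$\Rightarrow$(1) follows the same line, and what we add there is that the witness can be an $\omega$-power. Implication (3)$\Rightarrow$(1) needs another idea, precisely because there are $\omega$-powers which are neither Borel nor complete when $a^\sharp$ does not exist. The complement of an $\omega$-power carries a rank, introduced in \cite{Lec05}, and the tails of a point take all the smaller ranks. In our coanalytic set, a point of rank $\alpha$ must carry a copy of $L_{\mu(\alpha)}[a]$, where $\mu(\alpha)$ is the supremum of the cardinals of $L_\alpha[a]$. The function $\mu$ is not monotone. Hence a point of high rank may carry much less information than any point of some lower rank, and we show that without $a^\sharp$ its tails cannot make up the difference.

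\bigskip

The sections are arranged as follows.

\pt Section 2 contains the proofs of Theorem \ref{char} and Corollary \ref{borel}.

\pt Section 3 collects the set theory that we use, and a Baire category lemma.

\pt Section 4 is devoted to the set $B_a$.

\pt Section 5 is devoted to the dictionary $A_a$.

\pt Section 6 completes the proofs of Theorems \ref{main}, \ref{local} and \ref{counter}.

\section{Proof of Theorem \ref{char}.}

\head{Basic facts and notation.}

\noi$\bullet$ We write $s\prec y$ if the finite word $s$ is a prefix of the finite or infinite word $y$, equality being allowed. Then $y-s$ is what remains of $y$ after $s$, and is called a \emph{tail} of $y$. The set of infinite words with prefix $s$ is $N_s$. Two words are \emph{comparable} if one is a prefix of the other. A \emph{prefix code} is a family of pairwise incomparable words.

\pt If $\Sigma$ has $p$ letters, replace them with the words $0,10,\ldots,1^{p-2}0,1^{p-1}$. This gives a homeomorphism from $\Sigma^\omega$ onto $2^\omega$ which sends $\omega$-powers to $\omega$-powers. So the choice of the alphabet does not matter for our statements.

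\pt (Wadge; see 22.10 in \cite{Kec}.) If $B\subseteq 2^\omega$ is Borel and not $\bS^0_\eta$, then every $\bP^0_\eta$ subset of $2^\omega$ is $\leq_W B$. The same holds with $\bS$ and $\bP$ exchanged.

\pt (Kuratowski; see Theorem 1.4 in \cite{FL09}.) If $1\leq\eta<\omega_1$ and $P\subseteq 2^\omega$ is $\bP^0_{\eta+1}$, then there are a closed set $C\subseteq\omega^\omega$ and a continuous bijection $f:C\to P$ sending the open subsets of $C$ to relatively $\bS^0_\eta$ subsets of $P$.

\head{Two easy cases.}

\noi$\bullet$ Assume that $B=f^{-1}(A^\infty)$ and $A^\infty=g^{-1}(B)$, with $f,g$ continuous. We check that $B$ is self-Souslin. If $B$ is $\emptyset$ or $2^\omega$, then $F:=B\times\omega^\omega$ works. Otherwise let $(a_n)_{n\in\omega}$ list the nonempty words of $A$, possibly with repetitions, and set
$$F:=\{(x,\beta)\mid f(x)=a_{\beta(0)}a_{\beta(1)}\ldots\}.$$
This is a Souslin representation of $B$. Let $t\in\omega^{<\omega}$ and $v:=a_{t(0)}\ldots a_{t(|t|-1)}$. We reduce $F_t$ to $B$ by sending $x$ to $g(f(x)-v)$ if $v\prec f(x)$, and to a fixed point outside $B$ otherwise.

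\pt Every open set is Wadge equivalent to one of $\emptyset$, $2^\omega$, $2^\omega\setminus N_{10}$, $2^\omega\setminus\{10^\infty\}$. These are $\omega$-powers. For the last two, take the words beginning with $0$ or $11$, and the words beginning with $0$ or some $10^k1$ (see \cite{FL09}).

\medskip

So from now on $B$ is self-Souslin and not open, and we build a dictionary $A$ over $2$ with $A^\infty$ Wadge equivalent to $B$.

\head{The dictionary.}

As in \cite{FL09}, the place where a word is cut will record a state in the search for a witness. Most ill-formed sequences will be accepted, a device which is used in \cite{FL09} and \cite{Vis}. The difficulty is that infinitely many states must be encoded in a compact space. Their codes accumulate somewhere, and this could raise the degree. We make them accumulate on the code of $B$ itself, at the places prescribed by the reductions of the residual sets to $B$.

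\pt Fix a Souslin representation $F$ of $B$ with $F_t\leq_W B$ for each $t$. Enumerate $\omega^{<\omega}$ injectively as $(t_i)_{i\in\omega}$, so that each sequence comes after its proper prefixes. Put $E_i:=F_{t_i}$, and write $i\lhd j$ if $t_j$ is an immediate extension of $t_i$. Thus $E_0=B$, $E_i=\bigcup_{i\lhd j}E_j$, and $i\lhd j$ implies $i<j$. Fix continuous maps $f_i:2^\omega\to 2^\omega$ with $E_i=f_i^{-1}(B)$, the map $f_0$ being the identity. Fix also a point $x^*\in B$ which is not interior to $B$.

\pt By uniform continuity, we can choose $0=n_0<n_1<\ldots$ such that $f_i(x)\rs n_{i-1}$ depends only on $x\rs n_i$, for $i\geq 1$. Let $S_i$ be the set of binary words of length $n_i$, and $S:=\bigcup_i S_i$. We write $\ell(s):=i$ if $s\in S_i$. For $s\in S_i$ with $i\geq1$, let $u(s)\in S_{i-1}$ be such that $f_i[N_s]\subseteq N_{u(s)}$.

If $N_{u(s)}\subseteq B$, then $N_s\subseteq E_i$. In this case we redefine $f_i$ on $N_s$ to be constant with value $x^*$, and redefine $u(s)$ to be $x^*\rs n_{i-1}$. The maps $f_i$ are still continuous reductions, and now
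\begin{equation}\label{eq:u}
f_{\ell(s)}[N_s]\subseteq N_{u(s)}\quad\mbox{and}\quad N_{u(s)}\not\subseteq B\qquad\mbox{for each }s\in S\setminus\{\emptyset\}.
\end{equation}

\pt Fix an injection $c:S\to\omega$. The \emph{marker} of $s\in S$ is $m_s:=010^{c(s)}1$. The markers form a prefix code. We define \emph{blocks} $b_s$ and \emph{chains} $[s,s']$ by induction on the level. If $s\prec s'$ are in $S$, and $s=s_0\prec s_1\prec\ldots\prec s_k=s'$ are all the elements of $S$ between them, then $[s,s']:=b_{s_0}b_{s_1}\ldots b_{s_k}$. The blocks are
$$b_\emptyset:=m_\emptyset,\qquad b_s:=[\emptyset,u(s)]\,m_s\quad\mbox{if }s\neq\emptyset.$$
Every block begins with $m_\emptyset$. If $s\prec x\in 2^\omega$, then $[s,x)\in 2^\omega$ is the limit of the chains $[s,x\rs n_j]$.

\begin{lem}\label{parse}
(a) The words $b_s$ and $m_s$, for $s\in S\setminus\{\emptyset\}$, form a prefix code.

\smallskip\noi (b) If $s\neq\emptyset$ and the chain $[\emptyset,v]$ is comparable with $b_s$, then $v\prec u(s)$.
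\end{lem}

\pf (a) Assume that the markers $m_r$ with $r\neq\emptyset$ and the blocks of levels $1,\ldots,i-1$ form a prefix code $W$. A block of level between $1$ and $i$ is $b_\emptyset$ followed by a product of words of $W$, in which only the last factor is one of the $m_r$'s. If two such blocks are comparable, then one list of factors is an initial segment of the other. The lists are therefore equal, and the last factor identifies the block. Finally, a block begins with $m_\emptyset$, so it is incomparable with each $m_r$, $r\neq\emptyset$.

\medskip\noi (b) Remove $b_\emptyset$ from both words and factor them over the code given by (a). The first list of factors does not contain $m_s$, so it is a proper initial segment of the second one.\qed

For $s'\in S_j$, we consider the finite nonempty set
$$\Next(s'):=\{b_r\mid r\in S_{j+1}\mbox{ and }s'\prec r\}\cup\{m_r\mid r\in S_{j+1}\mbox{ and }u(r)=s'\}.$$
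We say that the pair $(s,s')$ is \emph{alive} if $N_{s'}\cap E_{\ell(s)}\neq\emptyset$. The dictionary $A$ consists of three kinds of words.

\medskip\noi (A1) The words beginning with $1$ or $00$.

\smallskip\noi (A2) The words $[s,s']\,v$, where $(s,s')$ is alive and $v$ is incomparable with each word of $\Next(s')$.

\smallskip\noi (A3) The chains $[s,s']$ such that, for $j:=\ell(s')+1$, we have $\ell(s)\lhd j$ and $N_{s'}\cap E_j\neq\emptyset$.

\head{The $\omega$-power.}

Let $y\in 2^\omega$ begin with $m_\emptyset$. Its \emph{source} $\sigma$ is the unique $s\neq\emptyset$ with $b_s\prec y$ if there is one, and $\emptyset$ otherwise. By Lemma \ref{parse}, the chains $[\sigma,s']$ which are prefixes of $y$ correspond to an increasing sequence of words $s'$. If this sequence is finite, then its last term $\tau$ is the \emph{end} of $y$. The only other chains which are prefixes of $y$ are the $[\emptyset,v]$ with $v\prec u(\sigma)$, when $\sigma\neq\emptyset$. Each $y\in 2^\omega$ has exactly one of the following types.

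\medskip\noi{\it Type 0.} $y$ begins with $1$ or $00$.

\smallskip\noi{\it Type 1.} $y$ begins with $01$, but not with $m_\emptyset$.

\smallskip\noi{\it Type 2.} $y=[\sigma,x)$ for some $x\in N_\sigma$.

\smallskip\noi{\it Type 3.} $y-[\sigma,\tau]$ begins with a marker $m_r$ such that $u(r)=\tau$. Here $\sigma\neq\emptyset$, since $[\emptyset,\tau]m_r=b_r$.

\smallskip\noi{\it Type 4.} $y-[\sigma,\tau]$ begins with no word of $\Next(\tau)$.

\medskip

We will use two consequences of Lemma \ref{parse}. First, if $s\neq\emptyset$ and $u(r)=s'$, then any sequence beginning with $[s,s']m_r$ has type 3, source $s$ and end $s'$. Second, if $[s,s']\prec y$ and $y-[s,s']$ begins with no word of $\Next(s')$, then $y$ has type 4, source $s$ and end $s'$. Indeed, the source could differ from $s$ only if $s=\emptyset$ and $s'\prec u(\sigma)$, and then $b_\sigma$ would continue $[\emptyset,s']$ with a word of $\Next(s')$. It follows that $y$ has a prefix in (A2) if and only if it has type 4 and $(\sigma,\tau)$ is alive.

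\begin{lem}\label{types}
The sequences of type 0 are in $A^\infty$, and those of types 1 and 3 are not. A sequence $[\sigma,x)$ of type 2 is in $A^\infty$ if and only if $x\in E_{\ell(\sigma)}$. A sequence of type 4 is in $A^\infty$ if and only if $(\sigma,\tau)$ is alive.
\end{lem}

\pf Every sequence has infinitely many tails of type 0, and the sets (A1) and (A2) are closed under extension. So any sequence with a prefix in (A1) or (A2) is in $A^\infty$. A sequence of type 1 has no prefix in $A$.

\pt Let $y$ have source $\sigma\neq\emptyset$, and let $[\emptyset,v]\prec y$. Then $y-[\emptyset,v]$ begins with $m_\sigma$ if $v=u(\sigma)$, and otherwise with $[v^+,u(\sigma)]m_\sigma$, where $v^+$ is the element of $S$ following $v$ below $u(\sigma)$. Hence
\begin{equation}\label{eq:cut}
y-[\emptyset,v]\mbox{ has type 1, or has type 3 with a chain shorter than }b_\sigma .
\end{equation}
Here the chain of a sequence of type 3 means the word $[\mbox{source},\mbox{end}]$.

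\pt Suppose that some $y$ of type 3 is in $A^\infty$, and choose it with $[\sigma,\tau]$ as short as possible. The first word of a decomposition of $y$ is a chain $[s,v]$ in (A3). If $s=\sigma$, then $v\prec\tau$, and the remaining tail has type 1, or type 3 with a shorter chain. If $s\neq\sigma$, then \eqref{eq:cut} gives the same conclusion. As this tail is in $A^\infty$, we have a contradiction.

Using \eqref{eq:cut} again, we see that for any $y\in A^\infty$, a decomposition of $y$ which starts with a word of (A3) starts with a chain $[\sigma,v]$, where $\sigma$ is the source of $y$.

\pt Let $y=[\sigma,x)$. It has no prefix in (A1) or (A2), and $y-[\sigma,x\rs n_{j-1}]=[x\rs n_j,x)$. So $y\in A^\infty$ if and only if there is a sequence $\ell(\sigma)=j_0\lhd j_1\lhd\ldots$ such that $E_{j_k}$ meets $N_{x\upharpoonright n_{j_k-1}}$ for each $k\geq1$. If $x\in E_{\ell(\sigma)}$, then we get such a sequence with $x\in E_{j_k}$ for each $k$. Conversely, given the sequence, let $\beta:=\bigcup_k t_{j_k}$. Then $(x,\beta)$ is a limit of points of the closed set $F$, so $x\in E_{\ell(\sigma)}$.

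\pt It remains to see that $(\sigma,\tau)$ is alive if $y\in A^\infty$ has type 4. We use induction on $\ell(\tau)-\ell(\sigma)$. We are done if a decomposition of $y$ starts with a word of (A2). Otherwise it starts with a chain $[\sigma,v]$ of (A3), where $v\prec\tau$. Put $j:=\ell(v)+1$, so that $E_j\subseteq E_{\ell(\sigma)}$. If $v=\tau$, then $N_\tau$ meets $E_j$ by the definition of (A3). If $v\neq\tau$, then $y-[\sigma,v]$ is in $A^\infty$ and has type 4, source $\tau\rs n_j$ and end $\tau$. So $N_\tau$ meets $E_j$ by the induction assumption.\qed

\noi{\bf Proof of Theorem \ref{char}.} By Lemma \ref{types}, the continuous map $x\mapsto[\emptyset,x)$ reduces $B$ to $A^\infty$. We define a reduction $\varphi$ in the other direction. It has the value $x^*$ on the sequences of type 0, and a constant value outside $B$ on those of type 1. For the other types we put $\varphi(y):=f_{\ell(\sigma)}(x)$, where $x\in N_\sigma$ is chosen as follows.

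\medskip\noi - In type 2, $x$ is given by $y=[\sigma,x)$.

\smallskip\noi - In type 3, $x$ is a point of $N_\tau\setminus B$ depending only on $\tau$. It exists by \eqref{eq:u}, because $\tau$ is of the form $u(r)$. Note that $x\notin E_{\ell(\sigma)}$.

\smallskip\noi - In type 4, $x$ is a point of $N_\tau$ depending only on $(\sigma,\tau)$, taken in $E_{\ell(\sigma)}$ if possible.

\medskip

Lemma \ref{types} gives $A^\infty=\varphi^{-1}(B)$. Since the sets $\Next(\tau)$ are finite, $\varphi$ is constant near each point which is not of type 2. Consider now a point $y=[\sigma,x)$, and let $y'$ begin with $[\sigma,x\rs n_j]$.

If $y'$ has source $\sigma$, then $\varphi(y')\in f_{\ell(\sigma)}[N_{x\upharpoonright n_j}]$. If it has another source $\sigma'$, then $\sigma=\emptyset$ and $x\rs n_j\prec u(\sigma')$ by Lemma \ref{parse}. In this case \eqref{eq:u} gives
$$\varphi(y')\in f_{\ell(\sigma')}[N_{\sigma'}]\subseteq N_{u(\sigma')}\subseteq N_{x\upharpoonright n_j}=f_0[N_{x\upharpoonright n_j}].$$
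So $\varphi(y')\in f_{\ell(\sigma)}[N_{x\upharpoonright n_j}]$ in both cases, and $\varphi$ is continuous at $y$.\qed

\noi{\bf Proof of Corollary \ref{borel}.} Let $\xi$ be least with $B\in\bS^0_\xi$. Open sets have been dealt with, so we assume that $\xi\geq2$. Write $B=\bigcup_iP_i$, with $P_i\in\bP^0_{\eta_i}$ and $1\leq\eta_i<\xi$. Kuratowski's theorem, applied with $\eta=\eta_i$, gives continuous bijections $g_i:C_i\to P_i$. The set $g_i[C_i\cap N_t]$ is the complement of $g_i[C_i\setminus N_t]$ in $P_i$, so it is $\bP^0_{\eta_i}$ in $2^\omega$. As $B$ is not $\bS^0_{\eta_i}$, this set is $\leq_W B$. Thus $\{(g_i(\beta),i^\frown\beta)\mid i\in\omega,\ \beta\in C_i\}$ witnesses that $B$ is self-Souslin.\qed

\noi{\bf Remark.} Any Souslin representation of a $\ana$-complete set shows that it is self-Souslin. This recovers the existence of $\ana$-complete $\omega$-powers.

\section{Set theoretic background.}

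\head{Basic facts and notation.}

We put $\Rel:=2^{\omega\times\omega}$, the space of binary relations on $\omega$. The set of strict wellorderings with field $\omega$ is $\WO\subseteq\Rel$, and $|w|$ is the order type of $w\in\WO$. The theory $\ZFCm$ is ZFC without the power set axiom, formulated with Collection. We identify $a\in2^\omega$ with a subset of $\omega$. The following results will be used.

\pt (Martin; see \cite{DuB}.) If $a^\sharp$ exists, then the games whose payoff is a finite Boolean combination of $\Ana(a)$ sets are determined. Applied to the Wadge game, this gives $P\leq_WQ$ or $\neg Q\leq_WP$ for all $\Ana(a)$ sets $P,Q$. Take for $P$ a $\Ana$ set which is $\ana$-complete. By Souslin's theorem, every $\Ana(a)$ set is then Borel or $\ana$-complete.

\pt (Jensen's covering theorem, relativized to a real; see Chapter 18 of \cite{Jech}.) If $a^\sharp$ does not exist and $\kappa$ is a singular cardinal, then $(\kappa^+)^{L[a]}=\kappa^+$.

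\pt (Shoenfield; see Chapter 25 of \cite{Jech}.) The $\bP^1_2$ statements are absolute for generic extensions. In particular, let two analytic sets be given by $\ana$ formulas. If a Borel code defines a reduction of the first one to the second one, then it still does so in any generic extension.

\pt (Boundedness; see 4A in \cite{Mos}.) If $Y\subseteq\Rel$ is a $\Ana(z)$ set of wellfounded relations, then some ordinal recursive in $z$ is above the ranks of all the members of $Y$.

\pt (Ville; see II.8 in \cite{Bar}.) The wellfounded part of a model of Kripke-Platek set theory is, after transitive collapse, an admissible set. An admissible set of height $\theta>\omega$ which contains $a$ includes $L_\theta[a]$.

\bigskip

We say that $(*)_a$ holds if there is an infinite countable ordinal $\kappa$ such that $(\kappa^+)^{L[a]}=\omega_1$. In this case $L[a]$ contains uncountably many subsets of $\kappa$. By condensation they all belong to $L_{\omega_1}[a]$, and each countable ordinal is mapped injectively into $\kappa$ by a function in $L_{\omega_1}[a]$.

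\begin{lem}\label{collapse}
If $a^\sharp$ does not exist, then $(*)_a$ holds in a generic extension of the universe.
\end{lem}

\pf Collapse $\kappa:=\aleph_\omega$ to $\omega$ with finite conditions. The new $\omega_1$ is the old $\kappa^+$, which is $(\kappa^+)^{L[a]}$ by the covering theorem.\qed

\head{The rank of a dictionary.}

Let $A$ be a dictionary. If $y\notin A^\infty$, then $y-v\notin A^\infty$ for each prefix $v\in A$ of $y$, and there is no infinite sequence of such steps with nonempty words. Following \cite{Lec05}, up to normalization, we define for $y\notin A^\infty$
$$r(y):=\sup\{r(y-v)+1\mid v\in A\setminus\{\emptyset\}\mbox{ and }v\prec y\}.$$
For any $y$, let $D_y\in\Rel$ be the set of pairs $(m,n)$ such that $n<m$, $y\rs n$ is a product of words of $A$, and $y(n)\ldots y(m-1)\in A$. The map $y\mapsto D_y$ is recursive in $A$. The relation $D_y$ is wellfounded exactly when $y\notin A^\infty$, and then $r(y)$ is the rank of $0$, which is the greatest rank in $D_y$. Two consequences will be needed.

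\medskip\noi (R1) If $y\notin A^\infty$ and $\gamma\leq r(y)$, then some tail $y'\notin A^\infty$ of $y$ satisfies $r(y')=\gamma$.

\smallskip\noi (R2) If $e\in\WO$, then $\{y\notin A^\infty\mid r(y)<|e|\}$ is $\Ana(A,e)$. Indeed, it is the set of $y$ for which there is a homomorphism from $D_y$ to $e$.

\head{A category lemma.}

Let $E\in\Rel$. By $\in$-induction on a set $s$, we say that $k\in\omega$ \emph{represents} $s$ in $E$ if each $k'$ with $(k',k)\in E$ represents an element of $s$, and each element of $s$ is represented by such a $k'$. An induction shows that $k$ represents at most one set. We denote by $\Rep(E)$ the countable family of represented sets. If $E$ is the membership relation of a model of set theory, then $\Rep(E)$ is the transitive collapse of its wellfounded part.

\bigskip

The next lemma says that Borel maps extract only countably much information about subsets of $\kappa$ from generic codes of ordinals, however large these ordinals are. It plays the role of the retagging argument in \cite{Ste,Har}; related arguments are in \cite{Stern,Sami}. The proof combines Vaught's use of category \cite{Vau} with Karp's back-and-forth analysis of ordinals \cite{Karp}. We give the details for completeness.

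\begin{lem}\label{category}
Let $\kappa$ be a countable ordinal, and $h_n:\Rel\to\Rel$ be Borel maps, for $n\in\omega$. Then there is a countable family $\mathcal X$ of subsets of $\kappa$ with the following property. If $X\subseteq\kappa$ is not in $\mathcal X$ and $\omega\leq\alpha<\omega_1$, then there is $w\in\WO$ such that $|w|=\alpha$ and $X\notin\Rep(h_n(w))$ for each $n$.
\end{lem}

\pf We say that two ordinals are \emph{$\xi$-similar} if they are equal, or are of the form $\omega^\xi\delta+\rho$ and $\omega^\xi\delta'+\rho$ with $\delta,\delta'\geq1$ and $\rho<\omega^\xi$. This implies $\xi'$-similarity for $\xi'<\xi$. Each ordinal is $\xi$-similar to one below $\omega^\xi\cdot2$.

We consider pairs $(\alpha,p)$, where $\alpha$ is an infinite countable ordinal and $p$ is a finite injective sequence of elements of $\alpha$. Removing the terms of $p$ from $\alpha$ leaves $|p|+1$ possibly empty intervals, which we call \emph{gaps}. We write $(\alpha,p)\sim_\xi(\alpha',p')$ if $p(i)\mapsto p'(i)$ is an order isomorphism and the order types of corresponding gaps are $\xi$-similar.

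\pt {\it If $(\alpha,p)\sim_\xi(\alpha',p')$, $\xi'<\xi$ and $q$ extends $p$, then some $q'$ extending $p'$ satisfies $(\alpha,q)\sim_{\xi'}(\alpha',q')$.}

\medskip

We work in each gap separately. If the two gaps have the same type, then we copy the new points. Otherwise their types are $\omega^\xi\delta+\rho$ and $\omega^\xi\delta'+\rho$ as above, and we copy the new points which lie in the final part $\rho$. Suppose that there are $k$ other new points, preceded by intervals of types $d_1,\ldots,d_k$. We choose $d'_i<\omega^{\xi'}\cdot2$ which is $\xi'$-similar to $d_i$, and we put $k$ points in the second gap, preceded by intervals of types $d'_1,\ldots,d'_k$. They all lie in its initial segment of type $\omega^\xi$. On both sides, the next interval has as its type a nonzero multiple of $\omega^\xi$ followed by the same remainder. The subsequent intervals are copies of each other. This proves the claim.

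\pt Let $\Omega_\alpha$ be the Polish space of bijections $e:\omega\to\alpha$, with $\alpha$ discrete. Put $w_e:=\{(i,j)\mid e(i)<e(j)\}$, so that $w_e\in\WO$ and $|w_e|=\alpha$. We say that $(\alpha,p)$ \emph{forces} a Borel set $P\subseteq\Rel$ if $w_e\in P$ for comeager many $e$ extending $p$.

\medskip

{\it If $(\alpha,p)\sim_\xi(\alpha',p')$, then these two pairs force the same $\bP^0_\xi$ sets.}

\medskip

We use induction on $\xi\geq1$. Assume that $(\alpha,p)$ does not force $P\in\bP^0_\xi$. If $\xi=1$, then there is an extension $q$ of $p$ whose order pattern alone ensures that $w_e\notin P$. The previous claim gives an extension of $p'$ with the same pattern. If $\xi>1$, then $\neg P$ is a countable union of sets of smaller multiplicative classes. By the Baire property, some extension $q$ of $p$ forces one of them, say $Q\in\bP^0_{\xi'}$. The previous claim and the induction assumption give an extension of $p'$ forcing $Q$. In both cases $(\alpha',p')$ does not force $P$. We conclude by symmetry.

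\pt For $X\subseteq\kappa$ and $k\in\omega$, let $Q_{X,k}$ be the set of $E\in\Rel$ in which $k$ represents $X$. Then $E\in Q_{X,k}$ if and only if
$$\forall k'\,\big[(k',k)\in E\Rightarrow\exists\gamma\in X\ \ E\in Q_{\gamma,k'}\big]\ \ \mbox{ and }\ \ \forall\gamma\in X\ \exists k'\,\big[(k',k)\in E\mbox{ and }E\in Q_{\gamma,k'}\big].$$
By induction, the countably many sets $Q_{\gamma,k}$ with $\gamma<\kappa$ are Borel. Hence all the $Q_{X,k}$ are Borel, with a bound on the rank which does not depend on $X$. So there is $\xi<\omega_1$ such that all the sets $P_{X,n,k}:=h_n^{-1}(Q_{X,k})$ are $\bP^0_\xi$.

Let $\mathcal X_\alpha$ be the family of $X\subseteq\kappa$ such that $(\alpha,p)$ forces $P_{X,n,k}$ for some $p,n,k$. When $n,k$ are fixed, the sets $P_{X,n,k}$ are pairwise disjoint. So each triple $(p,n,k)$ works for at most one $X$, and $\mathcal X_\alpha$ is countable. By the two claims, $\mathcal X_\alpha=\mathcal X_{\alpha'}$ if $\alpha$ and $\alpha'$ are $(\xi+1)$-similar. Therefore the union $\mathcal X$ of all the $\mathcal X_\alpha$ is countable.

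If $X\notin\mathcal X$, then $\{e\in\Omega_\alpha\mid w_e\in P_{X,n,k}\}$ is meager for all $n,k$. We take $w:=w_e$, for some $e$ avoiding all these sets.\qed

\section{A degree containing no $\omega$-power.}

\noi{\bf Notation.} Fix $a\in2^\omega$. For an ordinal $\alpha$, we set
$$\mu(\alpha):=\sup\{\lambda<\alpha\mid L_\alpha[a]\mbox{ contains no injection from }\lambda\mbox{ into a smaller ordinal}\}.$$
We identify $\Rel^2$ with $2^\omega$ by a recursive homeomorphism, and define
$$C_a:=\{(w,E)\in\Rel^2\mid w\in\WO\ \mbox{ and }\ L_{\mu(|w|)}[a]\subseteq\Rep(E)\},\qquad B_a:=\Rel^2\setminus C_a.$$

\begin{lem}\label{def}
The set $C_a$ is $\Ca(a)$. Moreover, some $\Ana(a)$ set $C_a^+$ agrees with $C_a$ on $\WO\times\Rel$.
\end{lem}

\pf Let $w\in\WO$, and $N$ be an $\omega$-model of $\ZFCm$ containing $w$, $E$ and $a$. The ordinal of $N$ isomorphic to $w$ lies in the wellfounded part of $N$, and is $|w|$. Hence $N$ computes correctly $L_{|w|}[a]$ and $\mu(|w|)$. It also computes correctly the relation ``$k$ represents $s$ in $E$'' for $s\in L_{|w|}[a]$, which is given by a bounded recursion on a set that is really wellfounded. So $N$ is right about the statement ``$(w,E)\in C_a$''.

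There are countable such models, since $H_{\omega_1}\models\ZFCm$. Thus $(w,E)\in C_a$ if and only if $w\in\WO$ and every countable $\omega$-model of $\ZFCm$ containing $w,E,a$ satisfies this statement. This condition is $\Ca(a)$. We define $C_a^+$ by asking that some such model satisfies the statement.\qed

The formulas given by this proof are provably correct in ZFC. So in a generic extension they define the set $C_a$ of that extension.

\begin{thm}\label{missed}
If $a^\sharp$ does not exist, then $B_a$ is not Borel equivalent to any $\omega$-power.
\end{thm}

\pf Suppose that there are a dictionary $A$ over $2$ and Borel maps $f,g$ such that, with $D:=2^\omega\setminus A^\infty$,
$$C_a=f^{-1}(D)\qquad\mbox{and}\qquad D=g^{-1}(C_a).$$
These equalities persist in generic extensions. By Lemma \ref{collapse} we may therefore assume that $(*)_a$ holds, with witness $\kappa$. We write $g(y)=(g_0(y),g_1(y))$. We fix a real $z$ such that $a$ and $A$ are recursive in $z$ and the graph of $g$ is $\Ana(z)$.

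\pt {\it Points of high rank carrying little information.} Fix $E_0\in\Rel$ isomorphic to $(L_\kappa[a],\in)$, so that $\Rep(E_0)=L_\kappa[a]$. Let $K$ be the set of countable $\alpha>\kappa$ such that $L_\alpha[a]$ contains an injection from $\gamma$ into $\kappa$ for each $\gamma<\alpha$. By $(*)_a$ and a closure argument, $K$ is unbounded in $\omega_1$. If $\alpha\in K$, then $\mu(\alpha)\leq\kappa$. Hence
\begin{equation}\label{eq:K}
(w,E_0)\in C_a\quad\mbox{whenever }w\in\WO\mbox{ and }|w|\in K.
\end{equation}

\pt {\it A set which they cannot produce.} Let $h_n(w)$ be the image by $g_1$ of the tail of $f(w,E_0)$ starting at position $n$. The maps $h_n$ are Borel, and Lemma \ref{category} gives a countable family $\mathcal X$. By $(*)_a$ we can choose $\delta<\omega_1$ and $X\subseteq\kappa$ with
$$X\in L_\delta[a]\setminus\mathcal X.$$

\pt {\it A rank at which this set has to be produced.} Let $M$ be the transitive collapse of a countable elementary submodel of $H_{\omega_2}$ containing $z$ and $\delta$. It is a model of $\ZFCm$ containing $z$ and $a$. Let $\eta$ be its height and $\lambda:=\omega_1^M$, so that $\delta<\lambda<\eta$. As $L_\eta[a]\subseteq M$, there is no injection from $\lambda$ into a smaller ordinal in $L_\eta[a]$. So $\mu(\alpha)\geq\lambda$ if $\lambda<\alpha<\eta$, and
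\begin{equation}\label{eq:X}
X\in\Rep(E)\quad\mbox{whenever }(w,E)\in C_a\mbox{ and }\lambda<|w|<\eta.
\end{equation}

We claim that for each infinite $\gamma<\eta$ there is an infinite $\gamma'<\eta$ such that, for all $y\in D$,
\begin{equation}\label{eq:bound}
r(y)<\gamma\ \Rightarrow\ |g_0(y)|<\gamma',\qquad\qquad|g_0(y)|\leq\gamma\ \Rightarrow\ r(y)<\gamma'.
\end{equation}
To see this, let $M'$ be a generic extension of $M$ by the collapse of $\gamma$ to $\omega$. It exists because $M$ is countable. It is a transitive model of $\ZFCm$ of height $\eta$, and it contains some $e\in\WO$ with $|e|=\gamma$. Consider the sets
$$Y_1:=\{g_0(y)\mid y\in D\mbox{ and }r(y)<\gamma\},\qquad Y_2:=\{D_y\mid y\in D\mbox{ and }|g_0(y)|\leq\gamma\}.$$
Both consist of wellfounded relations. The first one is $\Ana(z,e)$ by (R2). So is the second one, since its condition on $y$ says that $g_0(y)$ is a linear order embeddable in $e$ and $g(y)\in C_a^+$. By boundedness, the ranks of the members of $Y_1\cup Y_2$ are below an ordinal recursive in $(z,e)$. This ordinal belongs to $M'$, and the claim follows.

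Let $\gamma_0<\eta$ be given by the claim applied to $\lambda$. If $y\in D$ and $r(y)=\gamma_0$, then $|g_0(y)|>\lambda$ by the second implication in \eqref{eq:bound}. Also $|g_0(y)|<\eta$, by the first implication applied to $\gamma_0+1$. Since $g(y)\in C_a$, we get from \eqref{eq:X} that
\begin{equation}\label{eq:level}
X\in\Rep(g_1(y))\quad\mbox{whenever }y\in D\mbox{ and }r(y)=\gamma_0.
\end{equation}

\pt {\it The contradiction.} The set of $w$ such that $f(w,E_0)\in D$ and $r(f(w,E_0))<\gamma_0$ is analytic by (R2), and is contained in $\WO$. So the order types of its members are bounded, and we choose $\alpha\in K$ above all of them. Since $X\notin\mathcal X$, there is $w\in\WO$ with $|w|=\alpha$ and $X\notin\Rep(h_n(w))$ for each $n$.

By \eqref{eq:K}, $f(w,E_0)\in D$, and its rank is at least $\gamma_0$ by the choice of $\alpha$. By (R1) it has a tail $y\in D$ with $r(y)=\gamma_0$. Then $g_1(y)=h_n(w)$ for some $n$, which contradicts \eqref{eq:level}.\qed

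\section{An $\omega$-power which is neither Borel nor complete.}

\head{Dictionaries from counter machines.}

Let $T\subseteq2^{<\omega}$ be a tree recursive in $a$. Let $u\mapsto R(u)$ be a recursive map assigning to each $u\in2^{<\omega}$ a finite subset of $\omega^2$, and increasing with respect to $\prec$. For $x\in2^\omega$ we put $R_x:=\bigcup_nR(x\rs n)\in\Rel$. We associate a dictionary with $(T,R)$. Writing computations in unary, so that one counter can detect a mistake, is a standard technique (see \cite{Fin06}).

\pt We use a machine with a finite set $Q$ of states and $d\geq4$ counters. A step changes the state and adds $-1$, $0$ or $1$ to each counter. The possible steps depend on the state, on which counters are zero, and on the value of $a$ at the content of the fourth counter. This last dependence is omitted if $a$ is recursive. By adding states, we ensure that the increments of a step are determined by its two states.

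Such machines can carry out any algorithm relative to $a$ (see \cite{Min}). So we can choose one with two distinguished states $\mathsf s$ and $\mathsf o$ which behaves as follows, when it is started in the state $\mathsf s$ with arbitrary counter values.

\medskip\noi - It reads the third counter as the code of a word $u\in2^{<\omega}$, and clears the other counters.

\smallskip\noi - It chooses $\varepsilon\in2$, which is its only nondeterministic move, and stops if $u\varepsilon\notin T$.

\smallskip\noi - For each $(k',k)\in R(u\varepsilon)$, it passes once through the state $\mathsf o$, with $k$ in the first counter and $k'$ in the second one. It does not visit $\mathsf o$ otherwise.

\smallskip\noi - It returns to $\mathsf s$, with the code of $u\varepsilon$ in the third counter.

\medskip

An infinite run starting in the state $\mathsf s$ therefore visits $\mathsf s$ infinitely often, and \emph{builds} a branch $x$ of $T$. The pairs displayed in the state $\mathsf o$ are exactly those of $R_x$, and each of them is displayed infinitely often.

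\pt The alphabet is $\Sigma:=Q\cup\{0,1\}$. A configuration $(q,r_1,\ldots,r_d)$ is coded by the word $q0^{r_1}1\ldots0^{r_d}1$, and a run by the product of the codes of its configurations. An \emph{error} is a word $qvq'v'q''$, with $q,q',q''\in Q$ and $v,v'\in2^{<\omega}$, such that $qv$ and $q'v'$ are not the codes of two configurations linked by a step. We put
$$\begin{array}{ll}
A(T,R):=&\{v\in\Sigma^{<\omega}\mid\mbox{some factor of }v\mbox{ is an error}\}\ \cup\\[2pt]
&\{0^k1\,v\,\mathsf o\,0^k1\mid k\in\omega,\ v\in\Sigma^{<\omega}\mbox{ and }\mathsf s\mbox{ occurs in }v\}.
\end{array}$$
This dictionary is recursive in $a$. If $a$ is recursive, then it is accepted by a one-counter automaton. This is clear for the second set. To recognize an error, the automaton guesses its position and its nature. A defect in the format, or the absence of a step from $q$ to $q'$ for the given zero tests, is seen by the finite control. In the remaining case some counter is wrongly updated, and the automaton guesses which one and compares two blocks of zeros.

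\begin{lem}\label{run}
Let $A:=A(T,R)$. Let $y$ be a tail of the code of an infinite run which starts in the state $\mathsf s$ and builds $x$.

\smallskip\noi (a) If $y$ begins with no word of the form $0^k1$, then $y$ has no prefix in $A$.

\smallskip\noi (b) If $y$ begins with $0^k1$, then $y\notin A^\infty$ if and only if $k$ is in the wellfounded part of $R_x$. In this case $r(y)$ is the rank of $k$ in $R_x$.
\end{lem}

\pf There is no error in $y$, which gives (a). Assume that $0^k1\prec y$. A prefix of $y$ in $A$ ends just after the first counter of a configuration in the state $\mathsf o$, and this counter has the value $k$. So the remaining tail begins with $0^{k'}1$ for some $(k',k)\in R_x$. Conversely, each such $k'$ is obtained in this way, since the pair $(k',k)$ is displayed after arbitrarily late visits to $\mathsf s$. Thus the infinite decompositions of $y$ yield infinite $R_x$-descending sequences from $k$ and conversely. The equality of ranks follows by induction.\qed

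\head{The dictionary $A_a$.}

Add to the language of set theory a constant $\dot a$ and constants $c_0,c_1,\ldots$, and enumerate its sentences recursively. Consider the following axioms:

\medskip\noi - those of $\ZFCm$;

\smallskip\noi - ``$\dot a\subseteq\omega$'', and for each $n$ the sentence ``$n\in\dot a$'' or ``$n\notin\dot a$'', according to $a$;

\smallskip\noi - a recursive list of Henkin axioms, whose witnesses are constants $c_k$ with $k$ even.

\medskip

The complete consistent extensions of these axioms are the branches of a tree $T_a$ recursive in $a$. We choose $R$ so that $R_x$ is the set of $(k',k)$ such that ``$c_{k'}\in c_k$'' belongs to the theory $x$, and we put $A_a:=A(T_a,R)$.

If $x$ is a branch of $T_a$, then $\Rep(R_x)$ is the transitive collapse of the wellfounded part of the term model of $x$. Its height $\theta_x$ is the supremum of the ranks of the points in the wellfounded part of $R_x$. If $\theta_x>\omega$, then the term model is an $\omega$-model in which $\dot a$ denotes $a$, and Ville's lemma gives $L_{\theta_x}[a]\subseteq\Rep(R_x)$.

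\begin{lem}\label{Aa}
(a) The set $A_a^\infty$ is not Borel.

\smallskip\noi (b) There is a Borel map $E:\Sigma^\omega\to\Rel$ such that $L_\beta[a]\subseteq\Rep(E(y))$ whenever $\beta\geq\omega$, $y\notin A_a^\infty$ and $r(y)\geq\beta+\omega$.
\end{lem}

\pf (a) Let $\gamma<\omega_1$, and $N$ be a countable transitive model of $\ZFCm$ containing $a$ and $\gamma$. Let the odd constants enumerate $N$, and choose the even ones so as to satisfy the Henkin axioms. This gives a branch $x$ of $T_a$ whose term model is isomorphic to $N$. Let $k'$ represent $\gamma$ in $R_x$. Some pair $(k',k)$ is in $R_x$, so the code of a run building $x$ has a tail beginning with $0^{k'}1$. By Lemma \ref{run}, this tail is outside $A_a^\infty$ and has rank $\gamma$. Thus $r$ is unbounded, and by boundedness the complement of $A_a^\infty$ is not analytic.

\medskip\noi (b) Suppose that $y$ contains finitely many occurrences of errors and infinitely many occurrences of $\mathsf s$. Then there is a least position $n_y$ from which $y$ is the code of an infinite run starting in the state $\mathsf s$. We put $E(y):=R_x$, where $x$ is built by this run. For the other $y$'s we put $E(y):=\emptyset$. The map $E$ is Borel.

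Let $y\notin A_a^\infty$ with $r(y)\geq\beta+\omega$. If $y$ had infinitely many errors, then we could cut it into words each containing one, which is impossible. If $\mathsf s$ occurred only finitely often, then the late tails of $y$ would have no prefix in $A_a$, and $r(y)$ would be finite. So $n_y$ and $x$ are defined.

By Lemma \ref{run}, the tails of $y$ which start at a position $n\geq n_y$ and lie outside $A_a^\infty$ have rank at most $\theta_x$. By downward induction, those which start at $n\leq n_y$ have rank at most $\theta_x+(n_y-n)$. Hence $\beta+\omega\leq r(y)<\theta_x+\omega$, so $\theta_x>\beta$ and $L_\beta[a]\subseteq\Rep(R_x)$.\qed

\begin{thm}\label{incomplete}
If $a^\sharp$ does not exist, then $A_a^\infty$ is not $\ana$-complete, even for Borel reductions.
\end{thm}

\pf Otherwise there is a Borel map $f:\Rel\to\Sigma^\omega$ such that $w\in\WO\Leftrightarrow f(w)\notin A_a^\infty$. This equivalence persists in generic extensions, where the dictionary $A_a$ is unchanged and Lemma \ref{Aa} still applies. So we may assume that $(*)_a$ holds, with witness $\kappa$.

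Apply Lemma \ref{category} with $h_n:=E\circ f$ for each $n$. We get $\mathcal X$, and we choose an infinite $\beta<\omega_1$ and $X\subseteq\kappa$ with $X\in L_\beta[a]\setminus\mathcal X$. By (R2) and boundedness, there is an infinite $\alpha<\omega_1$ such that $r(f(w))\geq\beta+\omega$ for each $w\in\WO$ with $|w|=\alpha$. By Lemma \ref{Aa}, $X\in\Rep(E(f(w)))$ for all these $w$'s. This contradicts $X\notin\mathcal X$.\qed

\section{Proof of Theorems \ref{main}, \ref{local} and \ref{counter}.}

\noi{\bf Proof of Theorem \ref{local}.} The set $B_a$ is $\Ana(a)$ by Lemma \ref{def}. The set $A_a^\infty$ is $\Ana(a)$, and is not Borel by Lemma \ref{Aa}. If $a^\sharp$ exists, then each of them is Borel or $\ana$-complete. This gives (4), and also (2) by Corollary \ref{borel} and the remark following its proof. Clearly (2) implies (3). Finally, (3) implies (1) by Theorem \ref{missed}, and (4) implies (1) by Theorem \ref{incomplete}.\qed

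\noi{\bf Proof of Theorem \ref{main}.} Assume (a). Any two analytic sets are $\Ana(a)$ for some real $a$. So (e) holds, and each analytic set is Borel or $\ana$-complete. As above, this gives (b). Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{local}.

Assume (e). Let $P$ be a $\ana$-complete $\omega$-power, and $Q$ be any $\omega$-power. If $P\leq_WQ$, then $Q$ is $\ana$-complete. If $\neg Q\leq_WP$, then $Q$ is Borel by Souslin's theorem. So (d) holds. Finally (d), applied to the sets $A_a^\infty$, implies (a) by Theorem \ref{local}.\qed

\noi{\bf Proof of Theorem \ref{counter}.} Let $a:=0^\infty$.

\medskip\noi (a) The dictionary $A_a$ is accepted by a one-counter automaton, and we apply Theorem \ref{local}.

\medskip\noi (b) The $\Ana$ set $B_a$ is the projection of the set of branches of a recursive tree on $2\times\omega$. Coding the nodes of its sections by integers, we get $R$ as in section 5 such that $x\in B_a$ if and only if $R_x$ is not wellfounded. Let $A:=A(2^{<\omega},R)$. Let $c$ be the configuration in the state $\mathsf s$ whose third counter codes the empty word and whose other counters are zero. Let $Z\subseteq\Sigma^\omega$ be the set of codes of the infinite runs starting from $c$. We put
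$$H:=(\Sigma^\omega\setminus Z)\cup(\Sigma^{<\omega}\cdot A^\infty).$$
A sequence is outside $Z$ exactly when it does not begin with the code of $c$ followed by a letter of $Q$, or contains an error, or contains only finitely many letters of $Q$. So $H$ is a finite union of sets $U\cdot V^\infty$, where $U,V$ are one-counter languages. It is therefore accepted by a one-counter B\"uchi automaton (see \cite{Fin09}), and it is $\Ana$.

For each $x\in2^\omega$ there is exactly one $y\in Z$ whose run builds $x$, and $x\mapsto y$ is a homeomorphism from $2^\omega$ onto $Z$. By Lemma \ref{run}, $y\in H$ if and only if $R_x$ is not wellfounded, that is, if and only if $x\in B_a$. Thus $B_a\leq_WH$. The inverse map, extended outside $Z$ by a constant value in $B_a$, shows that $H\leq_BB_a$.

If $0^\sharp$ exists, then $H$ is Borel or $\ana$-complete, so it is Wadge equivalent to an $\omega$-power. If $0^\sharp$ does not exist, then it is not, by Theorem \ref{missed}.\qed

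\noi{\bf Question.} If every real has a sharp, then the non-Borel $\omega$-powers form a single Wadge degree. Otherwise, Theorem \ref{incomplete} shows that they form at least two classes for Borel equivalence. Must they then form infinitely many, and can the Wadge quasi-order on the $\omega$-powers still be wellfounded?

\end{document}
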